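\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cstar}{c_{\star}}

\title[A Direct Proof of Suragan's Bound]
{A Direct Proof of Suragan's Bound\\ for the Ovals Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suragan proved that on a closed curve of length $2\pi$ in $\R^m$ the operator
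$-\dd^2/\dd s^2+\kappa^2$ is bounded below by
\[
 \frac{\sqrt{\pi}}{2}\left(\frac{\Gamma(7/6)}{\Gamma(5/3)}\right)^3=0.9618\ldots,
\]
and that the same constant is valid for all relaxed loops. We give a short,
self-contained proof of the full statement. The earlier proofs rest on Denzler's
theory of minimizers, which reduces the problem to convex plane curves. We remove
that reduction by using the length of the tangent indicatrix as an angle. The only
tools are Tonelli's theorem and the inequalities of Poincar\'e and H\"older.
\end{abstract}

\maketitle

\section{Introduction and main results}

Put $\T_{2\pi}:=\R/2\pi\mathbb Z$, and consider a unit-speed curve
$\gamma\in W^{2,2}(\T_{2\pi};\R^m)$ with curvature $\kappa=|\gamma''|$. The Ovals
problem asks how small the ground-state energy
\[
 \lambda_\gamma:=\inf_{0\neq u\in H^1(\T_{2\pi})}
 \frac{\int_0^{2\pi}\bigl(|u'|^2+\kappa^2|u|^2\bigr)\dd s}
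 {\int_0^{2\pi}|u|^2\dd s}
\]
can be. Motivated by the Lieb--Thirring inequality for two eigenvalues, Benguria
and Loss \cite{BL} conjectured that $\lambda_\gamma\geq1$, the value for the
circle, and proved $\lambda_\gamma\geq\frac12$. Burchard and Thomas \cite{BT}
verified the conjecture near the expected minimizers. Linde obtained the lower
bounds $0.608$ in \cite{Linde06} and $0.81$ in \cite{Linde25}. Suragan \cite{S1}
then reached
\begin{equation}\label{eq:cstar}
 \cstar:=\frac1{2\pi}\left(\int_0^\pi\sin^{4/3}t\dd t\right)^3
 =\frac{\sqrt{\pi}}{2}\left(\frac{\Gamma(7/6)}{\Gamma(5/3)}\right)^3
 =0.9618\ldots,
\end{equation}
and in the later paper \cite{S2} he proved the conjecture. The Lieb--Thirring
problem behind it was solved by Read and Schulz \cite{RS}.

Both \cite{S1} and \cite{S2} depend on the work of Denzler
\cite[Theorems~3.1, 3.3 and~3.4]{Denzler}. He showed that a relaxed form of the
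problem has a minimizer, classified the possible zero sets of minimizers, excluded
the $D$-shaped ones, and proved that every minimizer other than the doubly covered
segment is planar, strictly convex and analytic. The convex plane curves that
remain are treated by averaging in \cite{S1}, and by a comparison theorem for the
Euler--Lagrange equation in \cite{S2}.

Our purpose is to prove the main theorem of \cite{S1} without any of this
variational theory. For $\Psi\in H^1(\T_{2\pi};\R^m)$, write $Z[\Psi]$ for the set
of its zeros in $\T_{2\pi}$ and $|Z[\Psi]|$ for the measure of that set. Let
$\sgn\Psi$ be $\Psi/|\Psi|$ off $Z[\Psi]$ and $0$ on it.

\begin{theorem}[{\cite[Theorem 1.1]{S1}}]\label{thm:main}
If $m\geq2$ and $\Psi\in H^1(\T_{2\pi};\R^m)$ satisfies the weak loop condition
\begin{equation}\label{eq:loop}
 \left|\int_0^{2\pi}\sgn\Psi\dd s\right|\leq|Z[\Psi]|,
\end{equation}
then
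\[
 \int_0^{2\pi}|\Psi'|^2\dd s\geq\cstar\int_0^{2\pi}|\Psi|^2\dd s.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{S1}}]\label{cor:curve}
Every unit-speed curve $\gamma\in W^{2,2}(\T_{2\pi};\R^m)$, $m\geq2$, satisfies
$\lambda_\gamma\geq\cstar$.
\end{corollary}

Here is the idea. Let $\theta$ be the distance travelled on the unit sphere by
$T=\sgn\Psi$. We apply the Poincar\'e inequality to $|\Psi|\sin(\theta-\alpha)$ on
the arc where $\alpha<\theta<\alpha+\pi$, and integrate in $\alpha$. To finish, we
need an upper bound for a weighted mean of the lengths of the arcs through a given
point $s$. That mean is the integral of $1+\cos(\theta(r)-\theta(s))$ over an
interval of points $r$. Since great circles are shortest, the integrand is at most
$1+T(r)\cdot T(s)$, and \eqref{eq:loop} bounds the integral of the latter by
$2\pi$. This comparison does not require $\Psi$ to be planar, smooth, zero-free or
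minimizing.

The averaging of Poincar\'e inequalities over half-turns and the H\"older step that
produces $\cstar$ are due to Suragan \cite[Section~3]{S1}, who carried them out for
convex plane curves. We prove them again in the form needed here. Our contribution
is Lemma~\ref{lem:key}, an inequality for all relaxed loops that takes the place of
both his convolution identity and Denzler's theorems. Using accumulated curvature
as a plane angle is a classical device, familiar from Schur's comparison theorem.
Lee and Yeon \cite[Section~2]{LY} recently combined it with Fenchel's theorem to
prove a different inequality for closed curves. Our argument does not give the
sharp constant $1$ of \cite{S2}.

Section~\ref{sec:geometry} contains the geometric lemma and
Section~\ref{sec:averaging} the averaging argument. Theorem~\ref{thm:main} and
Corollary~\ref{cor:curve} are deduced in Section~\ref{sec:proofs}.

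\section{Relaxed loops and the technical lemma}\label{sec:geometry}

Fix $\Psi\not\equiv0$ as in Theorem~\ref{thm:main}, and view it as a continuous
$2\pi$-periodic function on $\R$. Set $\psi:=|\Psi|$ and $T:=\sgn\Psi$, and let
$\Omega$ be a connected component of $\{s\in\R:\Psi(s)\neq0\}$. Either $\Omega=\R$,
or $\Omega$ is an open interval of length at most $2\pi$ and $\psi$ vanishes at
both of its endpoints. Both $\psi$ and $T$ are locally $H^1$ in $\Omega$. Choose
$s_0\in\Omega$ and define
\[
 \theta(s):=\int_{s_0}^s|T'(r)|\dd r,\qquad s\in\Omega.
\]
This function is continuous and nondecreasing. It may be constant on subintervals,
and it may be unbounded. From $\Psi=\psi T$ and $T\cdot T'=0$ we get
\begin{equation}\label{eq:energy}
 |\Psi'|^2=(\psi')^2+(\theta'\psi)^2\qquad\text{a.e.\ in }\Omega.
\end{equation}
The angle between two unit vectors is at most the length of any path joining them
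on the sphere, so
\begin{equation}\label{eq:angle}
 \arccos\bigl(T(r)\cdot T(s)\bigr)\leq|\theta(r)-\theta(s)|,
 \qquad r,s\in\Omega.
\end{equation}

When $\Omega=\R$, we also have
\begin{equation}\label{eq:fenchel}
 \theta(s+2\pi)=\theta(s)+K,\qquad K:=\int_0^{2\pi}|T'|\dd r\geq2\pi.
\end{equation}
The inequality is Fenchel's theorem; we recall the hemisphere argument for it
(cf.\ Horn \cite{Horn}). Suppose that $K<2\pi$, and take $p\in[0,2\pi]$ with
$\theta(p)-\theta(0)=K/2$. Let $s\in[0,2\pi]$. By \eqref{eq:angle}, used on
whichever of $[0,p]$ and $[p,2\pi]$ contains $s$, the angles that $T(s)$ makes with
$T(0)=T(2\pi)$ and with $T(p)$ add up to at most $K/2<\pi$. Their cosines therefore
have a positive sum, that is, $T(s)\cdot(T(0)+T(p))>0$. This cannot hold for all
$s$, because \eqref{eq:loop} here says that $\int_0^{2\pi}T\dd s=0$.

For either type of component and for $\alpha\in\R$, put
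\[
 I_\alpha:=\{s\in\Omega:\alpha<\theta(s)<\alpha+\pi\},
 \qquad \ell(\alpha):=|I_\alpha|.
\]
Each $I_\alpha$ is an open interval, possibly empty. It is bounded; for $\Omega=\R$
this follows from \eqref{eq:fenchel}. The set $\{(s,\alpha):s\in I_\alpha\}$ is
open in $\R^2$, so $\ell$ is measurable.

\begin{lemma}\label{lem:key}
For every $s\in\Omega$,
\[
 \int_0^\pi\ell(\theta(s)-t)\sin t\dd t\leq2\pi.
\]
\end{lemma}

\begin{proof}
Write $\delta(r):=\theta(r)-\theta(s)$ and $W:=\{r\in\Omega:|\delta(r)|<\pi\}$.
The interval $W$ has length at most $2\pi$. This is clear if $\Omega$ is bounded.
If $\Omega=\R$, then \eqref{eq:fenchel} prevents $W$ from containing both $r$ and
$r+2\pi$.

A point $r\in\Omega$ lies in $I_{\theta(s)-t}$ exactly when
$-\delta(r)<t<\pi-\delta(r)$. The integral of $\sin t$ over those $t\in(0,\pi)$
that satisfy this condition is $1+\cos\delta(r)$ if $r\in W$, and $0$ otherwise.
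Tonelli's theorem and \eqref{eq:angle} give
\[
 \int_0^\pi\ell(\theta(s)-t)\sin t\dd t
 =\int_W\bigl(1+\cos\delta(r)\bigr)\dd r
 \leq\int_W\bigl(|T(r)|+T(r)\cdot T(s)\bigr)\dd r.
\]
As a function of $r\in\R$, the last integrand is nonnegative and $2\pi$-periodic.
Its integral over $W$ is thus at most its integral over a period, which equals
\[
 2\pi-|Z[\Psi]|+T(s)\cdot\int_0^{2\pi}T(r)\dd r.
\]
By \eqref{eq:loop}, this is at most $2\pi$.
\end{proof}

\section{Half-turn averaging and the bound on a component}\label{sec:averaging}

Let $\Omega_0:=\Omega$ if $\Omega$ is bounded, and $\Omega_0:=(0,2\pi)$ if
$\Omega=\R$.

\begin{proposition}\label{prop:component}
We have
\[
 \int_{\Omega_0}|\Psi'|^2\dd s\geq\cstar\int_{\Omega_0}|\Psi|^2\dd s.
\]
\end{proposition}

\begin{proof}
On a nonempty $I_\alpha$, consider
\[
 f_\alpha:=\psi\sin(\theta-\alpha),\qquad
 f_\alpha'=\psi'\sin(\theta-\alpha)+\theta'\psi\cos(\theta-\alpha).
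\]
By \eqref{eq:energy}, $|f_\alpha'|\leq|\Psi'|$. At an endpoint of $I_\alpha$ that
lies in $\Omega$, the value of $\theta-\alpha$ is $0$ or $\pi$. At an endpoint
outside $\Omega$, the factor $\psi$ vanishes. In both cases $f_\alpha$ tends to
zero there. Hence $f_\alpha\in H_0^1(I_\alpha)$, and the Dirichlet Poincar\'e
inequality reads
\begin{equation}\label{eq:poincare}
 \int_{I_\alpha}(f_\alpha')^2\dd s
 \geq\int_{I_\alpha}\frac{\pi^2}{\ell(\alpha)^2}f_\alpha^2\dd s.
\end{equation}

Let $G(s,\alpha)\geq0$ denote either integrand in \eqref{eq:poincare}, extended by
zero for $s\notin I_\alpha$. If $\Omega$ is bounded, integrate \eqref{eq:poincare}
over $\alpha\in\R$. By Tonelli's theorem, each side takes the form
$\int_{\Omega_0}\int_\R G\dd\alpha\dd s$. If $\Omega=\R$, integrate over
$0<\alpha<K$ instead. The outcome is the same, because
$G(s+2\pi,\alpha+K)=G(s,\alpha)$ and therefore
\[
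 \int_0^K\!\!\int_\R G\dd s\dd\alpha
 =\sum_{n\in\mathbb Z}\int_0^K\!\!\int_0^{2\pi}G(s,\alpha-nK)\dd s\dd\alpha
 =\int_0^{2\pi}\!\!\int_\R G\dd\alpha\dd s.
\]
For fixed $s\in\Omega_0$, we have $s\in I_\alpha$ exactly when
$\alpha=\theta(s)-t$ with $0<t<\pi$; in particular $\ell(\theta(s)-t)>0$ for these
$t$. Moreover, by \eqref{eq:energy},
\[
 \int_0^\pi(\psi'\sin t+\theta'\psi\cos t)^2\dd t=\frac\pi2|\Psi'|^2.
\]
After division by $\pi/2$, the integrated form of \eqref{eq:poincare} is thus
\begin{equation}\label{eq:averaged}
 \int_{\Omega_0}|\Psi'|^2\dd s\geq2\pi\int_{\Omega_0}J\psi^2\dd s,
 \qquad
 J(s):=\int_0^\pi\frac{\sin^2t}{\ell(\theta(s)-t)^2}\dd t.
\end{equation}
Finally, H\"older's inequality and Lemma~\ref{lem:key} yield
\[
 \int_0^\pi\sin^{4/3}t\dd t
 \leq J(s)^{1/3}\left(\int_0^\pi\ell(\theta(s)-t)\sin t\dd t\right)^{2/3}
 \leq J(s)^{1/3}(2\pi)^{2/3}.
\]
In view of \eqref{eq:cstar}, this says that $2\pi J(s)\geq\cstar$, and
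\eqref{eq:averaged} gives the claim.
\end{proof}

\begin{remark}
If $T$ is the tangent of a smooth convex plane curve of positive curvature, then
$\theta$ is its tangent angle and $f_\alpha$ is a linear projection of $\Psi$.
Lemma~\ref{lem:key} is then an equality, namely the convolution identity of
\cite[Lemma~2.2]{S1}. For a general loop $f_\alpha$ need not be a projection, and
the identity can fail. However, the H\"older step needs only an upper bound for
the convolution, and the identity can fail only in that direction. This is why no
reduction to convex curves is required.
\end{remark}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:curve}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Psi$ has no zeros, the theorem is Proposition~\ref{prop:component} with
$\Omega=\R$. Otherwise, translate the parameter so that $\Psi(0)=0$, and sum
Proposition~\ref{prop:component} over the at most countably many components of
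$\{\Psi\neq0\}$ contained in $(0,2\pi)$. The zero set contributes nothing to
$\int_0^{2\pi}|\Psi|^2\dd s$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
Given $u\in H^1(\T_{2\pi};\C)$ and $\varepsilon>0$, put
$\Psi:=(|u|+\varepsilon)\gamma'\in H^1(\T_{2\pi};\R^m)$. Then $\sgn\Psi=\gamma'$
has integral zero, so \eqref{eq:loop} holds. Since $\bigl||u|'\bigr|\leq|u'|$
almost everywhere, \eqref{eq:energy} and Theorem~\ref{thm:main} give
\[
 \int_0^{2\pi}\bigl(|u'|^2+\kappa^2(|u|+\varepsilon)^2\bigr)\dd s
 \geq\int_0^{2\pi}|\Psi'|^2\dd s
 \geq\cstar\int_0^{2\pi}|u|^2\dd s.
\]
As $\kappa^2$ is integrable and $u$ is bounded, we may let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
R.~D. Benguria and M.~Loss,
\emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger operators
and an isoperimetric problem for ovals on the plane},
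Contemp. Math. \textbf{362} (2004), 53--61.

\bibitem{BT}
A.~Burchard and L.~E. Thomas,
\emph{On an isoperimetric inequality for a Schr\"odinger operator depending on the
curvature of a loop},
J. Geom. Anal. \textbf{15} (2005), 543--563.

\bibitem{Denzler}
J.~Denzler,
\emph{Existence and regularity for a curvature dependent variational problem},
Trans. Amer. Math. Soc. \textbf{367} (2015), 3829--3845.

\bibitem{Horn}
R.~A. Horn,
\emph{On Fenchel's theorem},
Amer. Math. Monthly \textbf{78} (1971), 380--381.

\bibitem{LY}
J.~Lee and E.~Yeon,
\emph{On the refined Osserman--Schiffer inequality in Euclidean space},
arXiv:2611.35458 (2026).

\bibitem{Linde06}
H.~Linde,
\emph{A lower bound for the ground state energy of a Schr\"odinger operator on a
loop},
Proc. Amer. Math. Soc. \textbf{134} (2006), 3629--3635.

\bibitem{Linde25}
H.~Linde,
\emph{An improved bound for the ground state of a Schr\"odinger operator on a
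loop},
arXiv:2504.20229 (2025).

\bibitem{RS}
L.~Read and M.~R. Schulz,
\emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of
eigenvalues},
arXiv:2609.10478 (2026).

\bibitem{S1}
D.~Suragan,
\emph{An improved bound for the Ovals problem},
arXiv:2609.10775 (2026).

\bibitem{S2}
D.~Suragan,
\emph{A proof of the Ovals conjecture},
arXiv:2611.31665 (2026).

\end{thebibliography}

\end{document}
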